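\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\bf Global Embeddings in Einstein Spaces\\[4pt]
and Scalar Field Spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Every smooth Lorentzian or Riemannian manifold of dimension $n\ge3$ is shown to
embed globally and isometrically in an $(n+2)$--dimensional Einstein space with
any prescribed cosmological constant. One extra dimension is spacelike and the
other is timelike. No analyticity, compactness, causality or curvature
condition is needed. When a massless scalar field is admitted, one extra
dimension suffices for a global embedding of every analytic metric, of any
signature, and of every smooth Riemannian metric. Examples show that this fails
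without the scalar field in each dimension $n\ge3$.
\end{abstract}

\noindent PACS numbers: 04.50.-h, 04.20.Ex, 02.40.Ky

\section{Introduction}

Braneworld models \cite{rs} and non--compactified Kaluza--Klein theories
\cite{ow} treat the observed spacetime as a submanifold of a larger space that
obeys simple field equations. It is then natural to ask which spacetimes can
arise in this way, and how many extra dimensions they require.

The Campbell--Magaard theorem \cite{cm} embeds any analytic $n$--dimensional
metric locally in a Ricci--flat space of dimension $n+1$. Anderson and Lidsey
\cite{al} extended the scheme to Einstein spaces and to spacetimes containing a
massless scalar field, reducing each problem to constraint equations on the
embedded manifold. Local solvability of these constraints was proved by Dahia
and Romero \cite{dr} and by Anderson, Dahia, Lidsey and Romero \cite{adlr}. All
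of these theorems require analyticity and embed only a neighbourhood of a
point, which limits their physical use \cite{critique}.

Much less is known about global embeddings. Theorems of Nash type give flat
embedding spaces, but with a codimension at least quadratic in $n$ (see, e.g.,
\cite{ms}). The closest result to ours is due to Avalos, Dahia and Romero
\cite{adr}. Without analyticity, they embed every \emph{compact} Lorentzian
manifold of dimension $n\ge3$ in a Ricci--flat space of dimension $2n+2$ with
$n+1$ timelike directions. They leave open the removal of compactness, the
control of the signature and the optimal codimension. In the analytic category,
the preprint \cite{katz} asserts that every metric embeds globally in an
Einstein space with codimension one.

In this paper we establish three results. Manifolds are connected, second
countable and without boundary, and $n\ge3$ throughout.

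\begin{itemize}
\item[(I)] \emph{Let $(M,g)$ be a smooth Lorentzian or Riemannian
$n$--manifold, and let $\Lambda\in\R$. Then all of $M$ embeds isometrically in
a smooth $(n+2)$--dimensional Einstein space with cosmological constant
$\Lambda$. The normal space has one spacelike and one timelike direction. For
analytic $g$, both the signature of $g$ and that of the normal space may be
arbitrary.}

\item[(II)] \emph{Let $(M,g)$ be an analytic $n$--manifold of any signature,
and let $\Lambda\in\R$. Then all of $M$ is a hypersurface in an analytic
solution of Einstein's equations with cosmological constant $\Lambda$ and a
massless scalar field. The normal may be chosen spacelike or timelike. Every
smooth Riemannian $n$--manifold is a Cauchy surface of a smooth solution of the
same equations.}

\item[(III)] \emph{There is a complete analytic Riemannian metric on $\R^n$
with no isometric immersion in any Lorentzian Einstein space of dimension
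$n+1$. There is an analytic Riemannian metric on $\R^n\setminus\{0\}$ with no
isometric immersion in any Einstein space of dimension $n+1$, whatever its
signature and cosmological constant.}
\end{itemize}

Result (I) removes both locality and analyticity from the theorem of
\cite{al,dr} at the cost of one dimension. For a four--dimensional spacetime it
replaces the ten dimensions and five times of \cite{adr} by six dimensions and
two times, and it dispenses with compactness. Result (II) makes the scalar
field theorem of \cite{al,adlr} global with no increase in dimension. Result
(III) disproves the assertion of \cite{katz} and shows that the codimension in
(I) is optimal for the class of Riemannian metrics.

Section 2 constructs the embeddings (I) and (II). Section 3 applies the scheme
to other signatures and gives the examples (III), and Section 4 discusses the
scope of the results. A linear existence theorem is proved in the Appendix.

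\section{Global Embeddings in Higher Dimensions}

\subsection{The Constraint Equations}

We write the higher--dimensional field equations as
\begin{equation}\label{field}
\hat G_{AB}=\hat\nabla_A\chi\hat\nabla_B\chi
-\Big[\tfrac12(\hat\nabla\chi)^2+V(\chi)\Big]\hat g_{AB},
\qquad \hat\nabla^2\chi=V'(\chi).
\end{equation}
The field is massless when $V\equiv\Lambda$, and the metric is Einstein when in
addition $\chi=0$.\footnote{Our $\chi$ is that of \cite{al} divided by
$\sqrt2$. A dot denotes full contraction with the metric under discussion,
which may be indefinite. Bars $|\cdot|$ always refer to a positive definite
metric. In Section 2 and the Appendix this is a fixed auxiliary metric on $M$,
taken to be analytic in the analytic case \cite{wg}.}
Consider a hypersurface $y=0$ of dimension $D$, with Gaussian coordinates in
which $\hat g=\gamma(y)+\epsilon\,dy^2$ and $\epsilon=\pm1$. On it we set
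\[
\Omega=-\tfrac12\partial_y\gamma,\qquad
\pi=(\tr\Omega)\gamma-\Omega,\qquad p=\partial_y\chi .
\]
The tensor $\pi$ determines $\Omega$, and the Codazzi and Gauss constraints are
\begin{align}
\dv\pi&=p\,d\chi,\label{codazzi}\\
\frac{(\tr\pi)^2}{D-1}-\pi\cdot\pi
&=p^2+\epsilon\big[R(\gamma)-\nabla\chi\cdot\nabla\chi-2V(\chi)\big].
\label{gauss}
\end{align}
The left--hand side of Eq.~\eqref{gauss} equals
$(\tr\Omega)^2-\Omega\cdot\Omega$.

We use two known facts about data $(\gamma,\Omega,\chi,p)$ that satisfy these
constraints. First, if the data and $V$ are analytic, Eqs.~\eqref{field} have a
unique analytic solution in Gaussian form near each point of the hypersurface,
in any signature \cite{al,dr,adlr}. By uniqueness these solutions agree on
overlaps, so they define a solution near the entire hypersurface. Second, if
the data and $V$ are smooth, $\gamma$ is Riemannian and $\epsilon=-1$, the
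hypersurface is a Cauchy surface of a smooth solution \cite{cb,ringstrom}.

In both of our schemes the constraints will reduce to the system
\begin{equation}\label{reduced}
\dv\sigma=r\,du,\qquad
\kappa r^2+2e^{au}r+\sigma\cdot\sigma+F[u]=0
\end{equation}
on an $n$--manifold $(M,h)$ of arbitrary signature. The unknowns are two
functions $u,r$ and a trace--free symmetric tensor $\sigma$. The term $F[u]$ is
a given smooth function of $x$, $u$, $\nabla u$ and $\nabla\nabla u$. We assume
that $\kappa>0$, and that for $u\ge0$
\begin{equation}\label{growth}
|F[u]|\le C(x)\,e^{bu}\big(1+|\nabla u|^2+|\nabla\nabla u|\big),
\qquad 0\le b<a,
\end{equation}
where $C$ is continuous but may grow arbitrarily fast.

We now show that \emph{Eqs.~\eqref{reduced} have a smooth solution on all of
$M$, and an analytic one if $h$ and $F$ are analytic.}

Put $Z=\sigma\cdot\sigma+F[u]$. The second equation is solved by
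\begin{equation}\label{root}
r=-\frac{Z}{e^{au}+\sqrt{e^{2au}-\kappa Z}} .
\end{equation}
In the range $\kappa|Z|<\frac34e^{2au}$ this expression is analytic, and
\begin{equation}\label{rootbounds}
|r|\le e^{-au}|Z|,\qquad |\partial r/\partial Z|\le e^{-au}.
\end{equation}
If $M$ is compact, it is enough to take $\sigma=0$ and $u$ a large constant.

Suppose that $M$ is not compact. The Appendix constructs a linear operator $T$,
from bounded continuous one--forms to continuous trace--free symmetric tensors,
such that
\begin{equation}\label{T}
\dv(TJ)=J,\qquad |TJ\cdot TJ'|\le C_0(x)\,\|J\|\,\|J'\| .
\end{equation}
Here $\|J\|=\sup|J|$, the function $C_0$ is continuous, and the divergence is
understood weakly. The operator does not depend on $u$, so we are free to
choose $u$ after $C_0$ is known. We require that
\begin{equation}\label{small}
\kappa e^{-2au}\big(C_0+|F[u]|\big)<\tfrac34,\qquad
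e^{-au}\big(C_0+|F[u]|\big)|\nabla u|<\tfrac14 .
\end{equation}

To arrange this, let $u=-\mu\ln v$ with $\mu=4/(a-b)$, where $0<v<1$,
$|\nabla v|<1$ and $|\nabla\nabla v|<1$. Then $|\nabla u|\le\mu/v$ and
$|\nabla\nabla u|\le2\mu/v^2$. Since $e^{(b-a)u}=v^4$, Eq.~\eqref{growth} gives
\[
e^{-au}\big(C_0+|F[u]|\big)\le C_1(x)\,v^2
\]
with $C_1$ continuous and independent of $v$. Conditions \eqref{small}
therefore hold if $\kappa C_1v^2<\frac34$ and $\mu C_1v<\frac14$. All of the
requirements on $v$ are met by $v=\sum_i\delta_i\zeta_i$, where $\{\zeta_i\}$ is
a locally finite partition of unity with compact supports and the constants
$\delta_i>0$ are sufficiently small. They are strict inequalities on the
two--jet of $v$. In the analytic case we may thus take $v$ analytic, because
analytic functions are dense in the fine (Whitney) $C^2$ topology \cite{wg}.

For $\|J\|\le1$, define $\mathcal N(J)=r\,du$, where $r$ is given by
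Eq.~\eqref{root} with $\sigma=TJ$. Replacing $J$ by another element $J'$ of the
unit ball changes $Z$ by at most $2C_0\|J-J'\|$.
Eqs.~\eqref{rootbounds}--\eqref{small} then imply that
\begin{equation}
\|\mathcal N(J)\|\le\tfrac14,\qquad
\|\mathcal N(J)-\mathcal N(J')\|\le\tfrac12\|J-J'\| .
\end{equation}
Hence $\mathcal N$ has a fixed point $J$, and $\sigma=TJ$ solves
Eqs.~\eqref{reduced}.

It remains to check regularity. As shown in the Appendix, $TJ=wPLX$ for a
vector field $X$ of class $C^{1,1/2}_{\rm loc}$, and the operator
$X\mapsto\dv(wPLX)$ is strongly elliptic of second order. Its coefficients are
smooth, or analytic in the analytic case. The fixed point satisfies
$\dv(wPLX)=r\,du$, whose right--hand side is a smooth (or analytic) function of
$x$, $X$ and $\partial X$. Schauder estimates show successively that $X$ is of
class $C^2$, $C^3$, and so on. In the analytic case we apply Morrey's theorem,
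that smooth solutions of analytic elliptic systems are analytic \cite{morrey}.
This proves the claim.

\subsection{Einstein Spaces}

To prove (I), we first place $M$ in a Kaluza--Klein space $N$ of dimension
$n+1$, and then solve the vacuum constraints on $N$. We write
\begin{equation}\label{split}
g=h+\eta\,\theta\otimes\theta,\qquad \eta=\pm1 .
\end{equation}
In the Riemannian and analytic cases we take $h=g$, $\theta=0$ and
$N=M\times\R$, with coordinate $z$ on the second factor.

In the smooth Lorentzian case we take $\eta=-1$ and let $N\subset TM$ be a
timelike line bundle. For example, one may use the negative eigenspaces of $g$
relative to the auxiliary metric. Given a local unit section $U$, we label the
points of $N$ as $zU$ and put $\theta=\sqrt2\,g(U,\cdot)$. The metric $h$
defined by Eq.~\eqref{split} is then \emph{positive definite}. (The same
splitting, with $\theta$ exact, is used for flat embeddings in \cite{ms}.)
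Reversing $U$ changes the signs of both $z$ and $\theta$. The data below are
unaffected by this, so no time orientation is needed.

For a function $u$ on $M$, define the metric
\begin{equation}\label{kk}
\gamma=h+\eta\,\vartheta\otimes\vartheta,\qquad \vartheta=e^u dz+\theta
\end{equation}
on $N$. Whatever the choice of $u$, it induces $g$ on the section $z=0$. We
have $d\vartheta=du\wedge\vartheta+f$ with $f=d\theta-du\wedge\theta$, and the
usual Kaluza--Klein formula gives
\begin{equation}\label{kkR}
R(\gamma)=R(h)-2\nabla^2u-2\nabla u\cdot\nabla u
-\tfrac14\eta\,f_{\alpha\beta}f^{\alpha\beta},
\end{equation}
where the right--hand side is computed with $h$.

We look for $\pi=S+s\eta\,\vartheta\otimes\vartheta$, where the symmetric tensor
$S$ and the function $s$ are defined on $M$. Its divergence follows from the
identity
\[
(\dv\pi)(Y)=\dv\big(\pi(Y,\cdot)\big)-\tfrac12\,\pi\cdot\mathcal L_Y\gamma .
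\]
Both terms vanish for the Killing vector $Y=\partial_z$. Now let $Y$ be the
lift, with $\vartheta(Y)=0$, of a vector field on $M$. The volume element of
$\gamma$ is $e^u\,dz\,d{\rm vol}_h$, so the first term is
$e^{-u}\dv_h(e^uS(Y,\cdot))$. Since
$\mathcal L_Y\vartheta=Y(u)\vartheta+f(Y,\cdot)$, we also have
$\frac12\pi\cdot\mathcal L_Y\gamma=\frac12S\cdot\mathcal L_Yh+sY(u)$. The vacuum
form of Eq.~\eqref{codazzi} is therefore
\begin{equation}\label{kkcod}
\dv_h(e^uS)=e^us\,du .
\end{equation}

We now make the \emph{ansatz}
\begin{equation}\label{ansatz}
e^uS=e^{au}h+\sigma,\qquad e^us=ae^{au}+r,\qquad a=\frac{2n}{n-1},
\end{equation}
with $\tr_h\sigma=0$. For $\sigma=0$ and $r=0$, the eigenvalues of $\Omega$ are
proportional to those of an axisymmetric Kasner metric. Eq.~\eqref{kkcod}
becomes $\dv_h\sigma=r\,du$. Setting $\kappa=(n-1)/n=2/a$, we find for the
left--hand side of Eq.~\eqref{gauss}, with $D=n+1$,
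\begin{align*}
\frac{(\tr S+s)^2}{n}-S\cdot S-s^2
&=e^{-2u}\big[2e^{au}(ae^{au}+r)-\kappa(ae^{au}+r)^2-\sigma\cdot\sigma\big]\\
&=-e^{-2u}\big[\kappa r^2+2e^{au}r+\sigma\cdot\sigma\big].
\end{align*}
The vacuum constraints on $N$ are thus exactly Eqs.~\eqref{reduced}, with
\begin{equation}
F[u]=\epsilon\,e^{2u}\big[R(\gamma)-2\Lambda\big].
\end{equation}
By Eq.~\eqref{kkR}, condition \eqref{growth} holds with $b=2<a$. The
constraints therefore have a global solution $(\gamma,\Omega)$ that is
independent of $z$.

In the analytic case, for any $\eta$ and $\epsilon$, the first existence theorem
quoted in Section 2.1 completes the embedding.\footnote{The analytic case can
also be reached by two applications of the Cauchy--Kovalevskaya theorem, using
Koiso's observation that an analytic metric of constant scalar curvature is a
totally geodesic hypersurface of an Einstein space \cite{koiso}. The substance
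of (I) is the smooth case.} For smooth Riemannian $g$ the second theorem
applies, with $\eta=1$ and $\epsilon=-1$.

For smooth Lorentzian $g$ we also take $\epsilon=-1$. The embedding space now
has two times, $y$ and $z$, and its field equations are ultrahyperbolic. They
become hyperbolic, however, when restricted to fields independent of $z$, and
this allows us to follow the argument of Choquet-Bruhat \cite{cb,ringstrom}.
Near $y=0$ in $N\times\R$, introduce the background metric
$\tilde g=\gamma-2y\Omega-dy^2$ and the vector field
$W^A=\hat g^{BC}(\hat\Gamma^A_{BC}-\tilde\Gamma^A_{BC})$. Consider the problem
\begin{equation}\label{wave}
\hat R_{AB}-\hat\nabla_{(A}W_{B)}=\frac{2\Lambda}{n}\,\hat g_{AB},\qquad
(\hat g,\partial_y\hat g)\big|_{y=0}
=(\tilde g,\partial_y\tilde g)\big|_{y=0}.
\end{equation}
The principal part is $-\frac12\hat g^{CD}\partial_C\partial_D\hat g_{AB}$, and
neither the equation nor the data depend explicitly on $z$.

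Tensors with components independent of $z$ are sections of a vector bundle over
$M\times\R$. On such tensors, the principal part involves only the restriction
of $\hat g^{CD}$ to covectors that annihilate $\partial_z$. By Eq.~\eqref{kk},
the resulting operator at $y=0$ is
\[
h^{\alpha\beta}\partial_\alpha\partial_\beta-\partial_y^2 .
\]
Since $h$ is positive definite, Eq.~\eqref{wave} is a quasilinear system of wave
equations on $M\times\R$ for which $y=0$ is spacelike. Local existence and
uniqueness in domains of dependence \cite{ringstrom} give a smooth solution on
a neighbourhood of the whole initial surface.

For this solution,
\begin{equation}\label{gaugeerror}
\hat G_{AB}+\Lambda\hat g_{AB}
=\hat\nabla_{(A}W_{B)}-\tfrac12\hat g_{AB}\hat\nabla^CW_C .
\end{equation}
At $y=0$ we have $W=0$, so the $(yB)$--components of the right--hand side reduce
there to $\frac12\partial_yW_B$. The same components of the left--hand side
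vanish by the constraints. Hence $W$ has zero Cauchy data. The divergence of
Eq.~\eqref{gaugeerror} is $\hat\nabla^2W_B+\hat R_{BA}W^A=0$. Since $W$ is
independent of $z$, this is a linear system of wave equations on $M\times\R$
with the same principal part. It follows that $W=0$ near $y=0$.

We conclude that $\hat G_{AB}+\Lambda\hat g_{AB}=0$ on a neighbourhood of
$N\times\{0\}$, and that $(M,g)$ is the closed submanifold $z=y=0$. In both
smooth cases $\hat g$ has one more positive and one more negative direction
than $g$. This establishes (I).

\subsection{Massless Scalar Fields}

We prove (II) for any potential, smooth or analytic as appropriate, that obeys
\begin{equation}\label{potential}
|V(\chi)|\le Ce^{b\chi}\quad(\chi\ge0),\qquad 0\le b<\sqrt{\frac{n}{n-1}} .
\end{equation}
This includes the massless case $V\equiv\Lambda$ and all polynomial potentials.

The hypersurface is now $M$ itself, so $\gamma=h=g$ and $D=n$. We set
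\begin{equation}\label{scalaransatz}
\chi=u,\qquad \pi=\frac{e^{au}}{a}\,g+\sigma,\qquad p=e^{au}+r,\qquad
a=\sqrt{\frac{n}{n-1}},
\end{equation}
with $\sigma$ trace--free. The leading terms are those of the long--wavelength
Hamilton--Jacobi approximation of Salopek and Bond \cite{sb}, in which the
expansion rate is a function of the field. The corrections $\sigma$ and $r$ will
make the solution exact.

Eq.~\eqref{codazzi} reduces at once to $\dv\sigma=r\,du$. The left--hand side of
Eq.~\eqref{gauss} is $e^{2au}-\sigma\cdot\sigma$, so that equation becomes the
second of Eqs.~\eqref{reduced}, with
\begin{equation}
\kappa=1,\qquad F[u]=\epsilon\big[R(g)-\nabla u\cdot\nabla u-2V(u)\big].
\end{equation}
Condition \eqref{growth} follows from Eq.~\eqref{potential}.

Thus the Einstein--scalar constraints have a global smooth solution for every
smooth metric $g$, in any signature and for either sign of $\epsilon$. The
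solution is analytic when $g$ and $V$ are. The two existence theorems quoted in
Section 2.1 now give (II).

\section{Applications and Limits of the Embedding Schemes}

\subsection{Metrics with Several Time Directions}

Let $g$ be a smooth metric of any signature, and suppose that
$h=g+\sum_{j=1}^k\theta^j\otimes\theta^j$ is positive definite for some
one--forms $\theta^1,\dots,\theta^k$. On a contractible manifold, $k$ can be
taken to be the number of timelike directions. Then $(M,g)$ embeds globally in a
smooth Einstein space of dimension $n+k+1$, for any $\Lambda$.

To see this, form $\gamma$ and $\Omega$ as in Section 2.2 from $h$, with
$\theta=\theta^1$ and $\eta=\epsilon=-1$. On $M\times\R^k$ take the metric
\[
\gamma'=\gamma-\sum_{j=2}^k(dz^j+\theta^j)^2 ,
\]
which induces $g$ on the zero section, and let $\Omega'$ be the pullback of
$\Omega$. The trace and the square of $\Omega$ are unchanged. So is its
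divergence, by the calculation leading to Eq.~\eqref{kkcod}, since the new fibres
have constant length. The scalar curvature gains the term
$\frac14\sum_{j\ge2}(d\theta^j)_{\alpha\beta}(d\theta^j)^{\alpha\beta}$, which is
independent of $u$ and does not affect condition \eqref{growth}. The constraints
can therefore be solved as before. Eq.~\eqref{wave}, with $2\Lambda/n$ replaced
by $2\Lambda/(n+k-1)$, is again hyperbolic on fields independent of the fibre
coordinates, and the rest of the argument is the same.

\subsection{An Obstruction in Codimension One}

We now turn to (III). Let $(M,g)$ be Riemannian, with an end
$E=[0,\infty)\times\Sigma$, where $\Sigma$ is compact and connected. Let $t$ be
the coordinate on the first factor. For a positive function $\xi(t)$, define
\begin{equation}\label{XB}
X=\xi(t)\frac{\nabla t}{|\nabla t|^2},\qquad B=-\tfrac12\mathcal L_Xg .
\end{equation}
For symmetric tensors we write $q(A,B)=\tr A\,\tr B-A\cdot B$. Suppose that on
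$E$
\begin{gather}
\tr B>0,\qquad q(B,B)>0,\qquad
\epsilon R\to+\infty\ \text{ uniformly as }t\to\infty,\label{obs1}\\
\int_E\sqrt{|R|\,q(B,B)}\;d{\rm vol}=\infty .\label{obs2}
\end{gather}
We claim that \emph{$(M,g)$ has no isometric immersion, with normal of sign
$\epsilon$, in any $(n+1)$--dimensional Einstein space.}

Assume that such an immersion exists. Replacing $\Sigma$ by a double cover if
necessary, we may choose a unit normal along $E$. Whatever the value of
$\Lambda$, Eqs.~\eqref{gauss} and \eqref{obs1} give
\[
q(\Omega,\Omega)=\epsilon(R-2\Lambda)\ge\tfrac12|R|>0
\]
for $t\ge t_0$, where $t_0$ is large. In particular $\tr\Omega$ does not vanish
there, and we orient the normal so that $\tr\Omega>0$.

The form $q$ is positive on multiples of $g$ and negative on trace--free tensors.
It is therefore a Lorentzian form, and $\Omega$ and $B$ lie inside the same half
of its light cone. If $\nu$ is the unit vector along $X$, then $\nu\otimes\nu$
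lies on the boundary of that half. The reversed Cauchy--Schwarz inequality yields
\begin{equation}\label{rcs}
\pi\cdot B=q(\Omega,B)\ge\sqrt{\tfrac12|R|\,q(B,B)},\qquad
\pi(\nu,\nu)=q(\Omega,\nu\otimes\nu)\ge0 .
\end{equation}
The flux $\Phi(t)=\int_{\{t\}\times\Sigma}\pi(X,\nu)$ is thus non--negative. Since
$\dv\pi=0$, the divergence theorem gives
\begin{equation}
\int_{t_0\le t\le t_1}\pi\cdot B\;d{\rm vol}=\Phi(t_0)-\Phi(t_1)\le\Phi(t_0)
\end{equation}
for every $t_1>t_0$. This contradicts Eqs.~\eqref{obs2} and \eqref{rcs}, and the
claim follows.

For fixed $t$ and $\xi$, the tensor $B$ depends continuously on the one--jet of
$g$, and $R$ on its two--jet. Conditions \eqref{obs1} and \eqref{obs2} therefore
persist in a neighbourhood of $g$ in the fine $C^2$ topology. The same is true of
completeness.

\subsection{Metrics with No Einstein Embedding in Codimension One}

An explicit example exists in four dimensions. Let $\Sigma$ be a compact quotient
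of the Heisenberg group, and give $\R\times\Sigma$ the complete analytic metric
\begin{equation}
ds^2=dt^2+e^{-2t}(dx_1^2+dx_2^2)+(dx_3-x_1dx_2)^2 .
\end{equation}
This is a circle bundle over a hyperbolic three--manifold, and Eq.~\eqref{kkR}
gives $R=-6-\frac12e^{4t}$. For $X=\partial_t$ the eigenvalues of $B$ are
$(0,1,1,0)$, so $q(B,B)=2$. The volume density is $e^{-2t}$. Hence
Eqs.~\eqref{obs1} and \eqref{obs2} hold with $\epsilon=-1$.

To obtain examples on $\R^n$ for every $n\ge3$, we lower the scalar curvature of
a cusp by small, rapid oscillations. That scalar curvature can be lowered by
$C^0$--small changes of metric is due to Lohkamp \cite{lohkamp}. We also need to
control $\partial_tg$, so we give a direct construction.

Let $m=n-1\ge2$, and consider metrics $g=e^{2\ell}dt^2+\bar g(t)$ on
$[0,\infty)\times S^m$. In the following calculation $\nabla$, $\Delta$ and norms
refer to $\bar g(t)$. We have
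\[
R(g)=R(\bar g)-2\Delta\ell-2|\nabla\ell|^2+\mathcal T,
\]
where $\mathcal T$ depends only on $\ell$, $\bar g$ and their first two
$t$--derivatives. Under the substitution
\begin{equation}\label{deform}
\bar g\to e^{2\alpha}\bar g,\qquad \ell\to\ell+\beta-(m-1)\alpha
\end{equation}
the terms in $\Delta\alpha$ cancel, and $R(g)-\mathcal T$ becomes
\begin{multline}\label{newR}
e^{-2\alpha}\Big[R(\bar g)-2\Delta(\ell+\beta)-2|\nabla(\ell+\beta)|^2\\
+2m\nabla\alpha\cdot\nabla(\ell+\beta)-m(m-1)|\nabla\alpha|^2\Big].
\end{multline}
Let $x$ be one of the coordinates on a patch $O\subset S^m$, and let $A$ be a
smooth function with compact support in $(0,\infty)\times O$. For large $\omega$
we choose
\begin{align*}
\alpha&=\frac{A}{\omega}\sin\omega x,\\
\beta&=\frac1{\omega^2}\left[\frac{m(m-1)}{16}A^2\cos2\omega x
-mA\,\frac{\nabla\ell\cdot\nabla x}{|\nabla x|^2}\cos\omega x\right].
\end{align*}
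The functions $\alpha$ and $\beta$, their $t$--derivatives, and $\nabla\beta$ are
all $O(\omega^{-1})$. The term $-2\Delta\beta$ cancels the remaining oscillatory
terms of order one in Eq.~\eqref{newR}. Thus $g$ and $\partial_tg$ change by
$O(\omega^{-1})$, while
\begin{equation}\label{drop}
R(g)\to R(g)-\tfrac12m(m-1)A^2|\nabla x|^2+O(\omega^{-1}).
\end{equation}
Nothing changes outside the support of $A$.

Now begin with a metric $g_0$ on $\R^n$ that equals $dt^2+e^{-2t}g_{S^m}$,
$t\ge0$, outside a ball. Choose smooth functions $c_1,c_2,\dots$ whose supports
are locally finite and of the kind just described, such that
\[
\sum_jc_j^2>R(g_0)+e^{2nt}+1\qquad\text{for }t\ge1 .
\]
Fix a small $\delta>0$ and apply Eq.~\eqref{deform} once for each $j$. By
Eq.~\eqref{drop}, the $j$th step can be made to lower $R$ by $c_j^2$ with an error
below $2^{-j}$. At the same time it changes $g$ and $\partial_tg$ by less than
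$2^{-j}\delta$ in the norm of $g_0$. Each compact set is altered only finitely
often. The result is a smooth, complete metric $g$ with $R<-e^{2nt}$ for $t\ge1$.

Taking $\xi=e^{-t}$, we have $X=e^{-t}\partial_t$ and
\[
e^tB=e^{2\ell}dt^2-\tfrac12\partial_tg=g_0+O(\delta).
\]
For small $\delta$ it follows that $\tr B>0$ and $q(B,B)>e^{-2t}$. The volume
density is comparable to $e^{-(n-1)t}$. The integrand of Eq.~\eqref{obs2}, taken
with respect to $dt\,d{\rm vol}_{S^m}$, is therefore bounded below by a positive
constant for $t\ge1$. This end excludes $\epsilon=-1$.

An end that excludes $\epsilon=+1$ is given by
\begin{equation}\label{horn}
ds^2=d\rho^2+\rho^{2/n}g_{S^m},\qquad 0<\rho=e^{-t}\le1 .
\end{equation}
For $X=-\rho^{1/n}\partial_\rho$ one finds
\[
B=\frac1n\,\rho^{1/n-1}g,\qquad
R=\frac{n-1}{n\rho^2}+\frac{(n-1)(n-2)}{\rho^{2/n}} .
\]
The volume density is $\rho^{1-1/n}$, so the integral \eqref{obs2} diverges like
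$\int_0d\rho/\rho$. Joining this end to the oscillating cusp gives an (incomplete)
metric on $\R\times S^m\cong\R^n\setminus\{0\}$ that excludes both signs of
$\epsilon$.

Finally, the obstruction is stable in the fine $C^2$ topology. Whitney's
approximation theorem \cite{wg} therefore replaces the two smooth metrics, on
$\R^n$ and on $\R^n\setminus\{0\}$, by analytic metrics with the same properties.
This establishes (III).

\section{Discussion}

We have shown that the local embedding theorems for Einstein spaces and for scalar
fields behave differently when they are made global. With a scalar field,
codimension one remains sufficient. Without one, the conservation law $\dv\pi=0$
can prevent the extrinsic curvature from growing as fast as the Gauss equation
demands. The source $p\,d\chi$ in Eq.~\eqref{codazzi} removes this restriction. In
codimension two, the length of the Kaluza--Klein fibre plays the same role.

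In particular, every smooth four--dimensional spacetime lies in its entirety in a
six--dimensional Ricci--flat space, and also in Einstein spaces with either sign of
$\Lambda$. This includes spacetimes with unbounded curvature or closed timelike
curves. The embedding space admits the Killing vector $\partial_z$, and is obtained
from its data by hyperbolic evolution.

Some limitations should be noted. The embedding spaces contain all of $M$, but we
do not claim that they are geodesically complete. For a smooth Lorentzian metric,
our scheme requires a second time dimension. The examples of Section 3.3 are
Riemannian, and the cone argument used for them does not apply to indefinite
metrics. We therefore make no claim that codimension two is optimal within the
Lorentzian class.

\appendix
\section{Appendix}

Here we construct the operator $T$ of Eq.~\eqref{T} on a non--compact manifold
$(M,h)$ of any signature, with $n\ge3$. The weighted variational method is familiar
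from gluing constructions for the constraints \cite{corvino}. The conformal Korn
inequality is known in the Riemannian case \cite{dain}, and we include its proof to
show that the signature plays no part. Integrals are taken with the volume element
of $h$. Let
\[
(LX)_{\alpha\beta}=\nabla_{(\alpha}X_{\beta)}-\tau h_{\alpha\beta},\qquad
\tau=\frac1n\dv X .
\]
The symbol of $L$ is injective. Indeed, if $k_{(\alpha}X_{\beta)}=c\,h_{\alpha\beta}$
with $k\ne0$, the left--hand side has rank at most two. Hence $c=0$, and then $X=0$.

We begin with a local estimate. Let $O$ be a coordinate ball with closure inside its
chart. The quantities $e_{\alpha\beta}=\partial_{(\alpha}X_{\beta)}$ obey
\begin{gather}
\partial_\alpha\partial_\beta X_\gamma
=\partial_\alpha e_{\beta\gamma}+\partial_\beta e_{\alpha\gamma}
-\partial_\gamma e_{\alpha\beta},\label{id1}\\
\partial_\gamma\partial_\delta e_{\alpha\beta}
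+\partial_\alpha\partial_\beta e_{\gamma\delta}
-\partial_\alpha\partial_\delta e_{\beta\gamma}
-\partial_\beta\partial_\gamma e_{\alpha\delta}=0 .\label{id2}
\end{gather}
Write $\simeq$ for equality up to linear combinations, with smooth coefficients, of
derivatives of $X$ and of $LX$ of order at most two. Apart from undifferentiated
terms in $X$, we have $e=LX+\tau h$. Contracting Eq.~\eqref{id2} with
$h^{\gamma\delta}$ therefore gives
\[
(n-2)\partial_\alpha\partial_\beta\tau
+h_{\alpha\beta}h^{\gamma\delta}\partial_\gamma\partial_\delta\tau\simeq0 .
\]
This relation and its trace imply $\partial_\alpha\partial_\beta\tau\simeq0$.
Differentiating Eq.~\eqref{id1}, we obtain
\begin{equation}\label{third}
\partial^3X\simeq0 .
\end{equation}
Thus the $H^{-2}(O)$ norms of $\partial X$, $\partial^2X$ and $\partial^3X$ are
bounded by the $L^2(O)$ norms of $X$ and $LX$. The inequality of Ne\v cas
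\cite{necas} states that
$\|\varphi\|_{H^j}\le C(\|\varphi\|_{H^{j-1}}+\|\partial\varphi\|_{H^{j-1}})$ on a
ball, for each integer $j$. Applying it with $j=0$ and $j=-1$ gives
\begin{equation}\label{korn}
\|X\|_{H^1(O)}\le C\big(\|LX\|_{L^2(O)}+\|X\|_{L^2(O)}\big).
\end{equation}

For any non--empty open set $O'\subset O$, it follows that
\begin{equation}\label{poincare}
\|X\|_{L^2(O)}\le C\big(\|LX\|_{L^2(O)}+\|X\|_{L^2(O')}\big).
\end{equation}
Otherwise, Eq.~\eqref{korn} and Rellich's theorem would produce a non--zero solution
of $LX=0$ on $O$ that vanishes on $O'$. Such a solution is smooth, because the symbol
of $L$ is injective. By Eq.~\eqref{third}, its two--jet obeys a linear homogeneous
ordinary differential equation along every curve. It would therefore vanish
throughout $O$, which is a contradiction.

We next pass to a global estimate. Cover $M$ by a locally finite family of such balls
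$O_1,O_2,\dots$, and join $i$ to $j$ whenever $O_i$ meets $O_j$. The resulting graph
is connected, infinite and locally finite. Let $k(i)$ be the largest $k\ge0$ for which
$i$ lies in an infinite component of the graph with the vertices $1,\dots,k$ deleted.
Each such deletion leaves only finitely many components, so $k(i)\to\infty$. By
K\"onig's lemma, there is an infinite simple path $\mathcal P_i$ that starts at $i$
and avoids $1,\dots,k(i)$. Each vertex then belongs to only finitely many of these
paths.

Let $X$ be smooth with compact support. Apply Eq.~\eqref{poincare} to the successive
balls of $\mathcal P_i$, taking $O'$ to be the overlap with the next ball. The path
eventually leaves the support of $X$, and so
\[
{\rm vol}(O_i)^{1/2}\|X\|_{L^2(O_i)}
\le\sum_{j\in\mathcal P_i}C_{ij}\|LX\|_{L^2(O_j)}
\]
with constants independent of $X$. For each $j$, the sum
$D_j=\sum_{i:\,j\in\mathcal P_i}C_{ij}$ has finitely many terms. Choose a smooth
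function $w>\sum_j2^jD_j^2\,{\bf 1}_{O_j}$, analytic in the analytic case \cite{wg}.
Summing over $i$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{weighted}
\int_M|X|\le\sum_i{\rm vol}(O_i)^{1/2}\|X\|_{L^2(O_i)}
\le\Big(\int_Mw|LX|^2\Big)^{1/2}\equiv\|X\|_w .
\end{equation}

Let $\mathcal H$ be the completion of the compactly supported vector fields in the
norm $\|\cdot\|_w$. By Eqs.~\eqref{korn} and \eqref{weighted}, it is a Hilbert space
contained in $L^1\cap H^1_{\rm loc}$. For a bounded continuous one--form $J$, the
Riesz representation theorem gives a unique $X\in\mathcal H$ such that
\begin{equation}\label{weak}
\int_Mw\,\langle LX,LY\rangle=-\int_MJ(Y)\qquad\text{for all }Y\in\mathcal H ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the auxiliary inner product. This $X$ depends
linearly on $J$ and satisfies $\|X\|_w\le\|J\|$.

Contraction with $h$ is a non--degenerate pairing on trace--free symmetric tensors.
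There is therefore an automorphism $P$ of their bundle with
$(P\sigma)\cdot\sigma'=\langle\sigma,\sigma'\rangle$. We define
\begin{equation}
TJ=wPLX .
\end{equation}
Eq.~\eqref{weak} then states that $\dv(TJ)=J$.

The principal symbol of $X\mapsto-\dv(wPLX)$ is positive definite, because that of $L$
is injective. The operator is thus strongly elliptic in every signature. Interior
estimates show that $X\in W^{2,2n}_{\rm loc}\subset C^{1,1/2}_{\rm loc}$, with its norm
on each compact set bounded by a constant multiple of $\|J\|$. Hence $TJ$ is
continuous, and $|TJ|\le C(x)\|J\|$ for a continuous function $C$ independent of $J$.
This proves Eq.~\eqref{T}.

\end{document}
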